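\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\pc}{P_{\bf c}}
\newcommand{\xl}{\X_{\rm lens}}
\newcommand{\Ll}{\Lambda_{\rm lens}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\subset\!\subset}
\newcommand{\ovx}{\overline{x}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
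\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The sharp infinite double bubble theorem for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 49Q05}

\begin{document}

\begin{abstract}
A $(1,2)$-cluster divides $\rn$ into one chamber of finite volume and two of infinite volume. For every family of interface weights satisfying the strict triangle inequalities, we prove that the weighted lens is the only locally minimizing $(1,2)$-cluster if and only if $n\leq 7$, and that in every dimension it is the only one with planar growth. Uniqueness was previously known under a symmetry assumption on the weights. Non-uniqueness was known for equal weights, when $n\geq 8$ is even or at most $2700$. The uniqueness proof identifies the lens as a Wulff shape. The non-uniqueness proof shows that a small chamber is strictly cheaper to insert in a curved minimal hypersurface than in a plane. We also prove that every area-minimizing hypercone with an isolated singularity, and every cylinder over one, is the blow-down of a local minimizer for all weights, and that an arbitrary area-minimizing hypercone is such a blow-down for suitable weights.
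\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The double bubble theorem describes the least-area way to enclose two given volumes. It was proved in the plane by Foisy-Alfaro-Brock-Hodges-Zimba \cite{Foi93}, in $\R^3$ by Hutchings-Morgan-Ritor\'e-Ros \cite{HMRR02}, and in all dimensions by Reichardt \cite{Rei08}. Lawlor \cite{Law14} extended it to immiscible fluids, where each of the three interfaces carries its own weight. When one of the two volumes tends to infinity, the double bubble converges to a lens sitting in a flat interface. Alama-Bronsard-Vriend \cite{ABV23} introduced a local notion of minimality for such configurations, which they call $(1,2)$-clusters, and showed that for equal weights the lens is the only local minimizer in the plane. Other planar partitions were classified by Novaga-Paolini-Tortorelli \cite{NPT23}, and the planar lens has since been studied from the points of view of stability \cite{BCT24} and anisotropy \cite{Ben26}.

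\medskip

The higher-dimensional theory begins with Bronsard-Novack \cite{BN}. Write $c_{jk}$ for the weight of the interface between chambers $j$ and $k$, with chamber $1$ the finite one. They proved that the weighted lens is always locally minimizing. If $c_{12}=c_{13}$, they proved that it is the unique local minimizer when $n\leq 7$, and the unique one with planar growth when $n\geq 8$. The equality $c_{12}=c_{13}$ is essential to their method, which is based on Steiner symmetrization.

\medskip

They also asked whether other minimizers exist when $n\geq 8$. For equal weights, such minimizers were found by Novaga-Paolini-Tortorelli \cite{NPT25} for $n=8$ and by Bronsard-Neumayer-Novack-Skorobogatova \cite{BNNS} for $8\leq n\leq 2700$, the latter with computer assistance. Neumayer-Novack-Skorobogatova \cite{NNS} then treated all even $n\geq 8$. They also studied the {\it cone realization problem}, raised in \cite{NPT25}: which area-minimizing hypercones are blow-downs of local minimizers? They showed that a cone with an isolated singularity, or a cylinder over one, is realized provided it satisfies a strict energy inequality against the plane. That inequality has been verified, by explicit competitors, for the Lawson cones $C_{k,k}$ with $k\geq 3$, for $C_{k,k+1}$ in dimensions $9$ to $2699$, and for $C_{3,3}\times\R$ \cite{BNNS,NNS}.

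\medskip

In this paper we settle the uniqueness question for all weights and in all dimensions. Our main result (Theorem \ref{thm:main}) reads as follows.

\begin{center}
For any weights satisfying the strict triangle inequalities, the weighted lens is the unique locally minimizing $(1,2)$-cluster in $\rn$ if and only if $n\leq 7$. In every dimension it is the unique one with planar growth at infinity.
\end{center}

\noindent Along the way we prove the strict energy inequality for {\it every} singular area-minimizing hypercone and all weights (Theorem \ref{thm:insertion}). We then realize all cones with an isolated singularity, and all cylinders over them, for all weights, and we realize an arbitrary area-minimizing hypercone when $c_{12}=c_{13}$ and $c_{23}$ is small (Theorem \ref{thm:realization}). No computer assistance is used.

\medskip

Section \ref{sec:results} contains the definitions and statements, and Section \ref{sec:prelim} the results we quote. In Section \ref{sec:energy} we study a renormalized energy on which both the uniqueness and the existence arguments rest. The three theorems are proved in Section \ref{sec:proofs}.

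\section{Results}\label{sec:results}

\subsection{Weighted $(1,2)$-clusters}

Throughout, $n\geq 2$. The terminology is that of \cite{ABV23,BN}.

\begin{definition}[Partitions and clusters]
A {\it partition} is a triple $\X=(\X(1),\X(2),\X(3))$ of sets of locally finite perimeter, possibly empty, which are disjoint and cover $\rn$ up to null sets. Its {\it interfaces} are $\X(j,k)=\pa^*\X(j)\cap\pa^*\X(k)$. It is a {\it $(1,2)$-cluster} if $0<|\X(1)|<\infty$ and $|\X(2)|=|\X(3)|=\infty$.
\end{definition}

\begin{definition}[Weights and energy]
A family ${\bf c}=\{c_{12},c_{13},c_{23}\}$ is {\it admissible} if it satisfies the three strict triangle inequalities. Equivalently, $c_{jk}=c_j+c_k$ with $c_1,c_2,c_3>0$. For a Borel set $B$,
\[
\pc(\X;B)=\sum_{j<k}c_{jk}\,\hn(\X(j,k)\cap B)=\sum_{j=1}^3c_j\,P(\X(j);B)\,.
\]
\end{definition}

\begin{definition}[Local minimizers]
A $(1,2)$-cluster $\X$ is {\it $\bf c$-locally minimizing} if $\pc(\X;B_r)\leq\pc(\X';B_r)$ whenever $r>0$, $|\X'(1)|=|\X(1)|$, and $\X(j)\Delta\X'(j)\cc B_r$ for each $j$. Its {\it density at infinity} is $\Theta_\infty(\X)=\lim_{r\to\infty}r^{1-n}\pc(\X;B_r)$, and it has {\it planar growth} if $\Theta_\infty(\X)=c_{23}\,\omega_{n-1}$.
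\end{definition}

\begin{definition}[Standard weighted lens cluster]\label{def:lens}
For admissible $\bf c$, let
\begin{equation}\label{eq:L}
L=B_{c_{12}}(-c_2e_n)\cap B_{c_{13}}(c_3e_n)\,,\qquad \Ll=n\,|L|^{1/n}\,.
\end{equation}
The two spheres meet transversally in a plane $\{x_n=h\}$. The {\it standard weighted lens cluster} $\xl$ is obtained from $(L,\{x_n>h\}\setminus L,\{x_n<h\}\setminus L)$ by translating this plane to $\{x_n=0\}$ and dilating so that $|\xl(1)|=1$.
\end{definition}

\noindent At a point $x$ on both spheres, the vectors $x+c_2e_n$, $c_3e_n-x$ and $-c_{23}e_n$ are normal to the three interfaces, have lengths $c_{12}$, $c_{13}$ and $c_{23}$, and sum to zero. This is the law of sines by which $\xl$ is specified in \cite[Definition 2.7]{BN}, so the two definitions agree.

\subsection{Statements}

By scaling, there is no loss in taking $|\X(1)|=1$.

\begin{theorem}[Sharp infinite double bubble theorem]\label{thm:main}
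Let $\bf c$ be any admissible family of weights.
\begin{enumerate}[label=(\roman*)]
\item Let $\X$ be a $\bf c$-locally minimizing $(1,2)$-cluster in $\rn$ with $|\X(1)|=1$. If $n\leq 7$, or if $\X$ has planar growth, then $\X=\xl$ up to rigid motions and null sets.
\item For every $n\geq 8$ there is a $\bf c$-locally minimizing $(1,2)$-cluster in $\rn$ which does not have planar growth, and so is not a lens.
\end{enumerate}
\end{theorem}

Part (ii) comes from the next two theorems. Given a set $K$ of locally finite perimeter and a bounded set $E$ of finite perimeter, let $\X_{K,E}=(E,K\setminus E,K^c\setminus E)$. The cost of inserting $E$ in the interface $\pa K$ is
\[
\mathcal I(K,E)=\pc(\X_{K,E};B_r)-c_{23}P(K;B_r)\qquad\mbox{for any $r$ with $E\cc B_r$}\,.
\]
For a halfspace, the least cost of inserting volume $v$ is $\Ll v^{(n-1)/n}$; see Lemma \ref{lemma:lens}.

\begin{theorem}[Curvature lowers the cost of insertion]\label{thm:insertion}
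Let $n\geq 3$ and let $\bf c$ be admissible. Suppose that near some point $p$ the boundary of $K$ is a smooth minimal hypersurface, with non-zero second fundamental form at $p$. Then there are $\kappa,v_0>0$ such that for each $v\in(0,v_0)$ there is a bounded set $E$ with $|E|=v$ and
\[
\mathcal I(K,E)\leq\Ll\,v^{(n-1)/n}\big(1-\kappa\,v^{2/n}\big)\,.
\]
In particular, if $K$ is any perimeter minimizing cone with singular boundary, then
\begin{equation}\label{eq:strict}
\inf\big\{\mathcal I(K,E):|E|=1\big\}<\Ll\,.
\end{equation}
\end{theorem}

We call such a $K$ a {\it singular minimizing cone}. It is {\it cylindrical} if, after a rotation, $K=K_0\times\R^k$ with $k\geq 0$ and $\pa K_0$ smooth away from the origin. The case $k=0$ is that of an isolated singularity. We say that $\X$ {\it blows down to $K$} if $\X(2)/R\to K$ in $L^1_\loc$ as $R\to\infty$.

\begin{theorem}[Cone realization]\label{thm:realization}
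Let $K\subset\rn$ be a singular minimizing cone and let $\bf c$ be admissible. There is a $\bf c$-locally minimizing $(1,2)$-cluster which blows down to $K$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $K$ is cylindrical;
\item $K$ is arbitrary, $c_{12}=c_{13}$, and $c_{23}\leq\e_K\,c_{12}$, where $\e_K>0$ depends only on $K$.
\end{enumerate}
\end{theorem}

\noindent Blow-downs of local minimizers are always minimizing cones, halfspaces are realized by $\xl$, and singular minimizing cones in $\R^8$ have isolated singularities. This gives the following.

\begin{corollary}[Characterization of blow-downs]
A cone $K\subset\rn$ with non-empty boundary is the blow-down of a $\bf c$-locally minimizing $(1,2)$-cluster for some admissible $\bf c$ if and only if it is perimeter minimizing. When $n\leq 8$, the same equivalence holds for each fixed admissible $\bf c$.
\end{corollary}

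\begin{remark}[Equal weights]
When all $c_{jk}=1$, \eqref{eq:strict} gives the inequality $\Lambda_C<\Lambda_{\rm plane}$, $C=\pa K$, which is assumed in \cite[Theorem 1.2]{BNNS} and \cite[Theorems 1.3 and 1.8]{NNS}. Those theorems therefore hold unconditionally. They include decay rates towards the cone, and infinitely many distinct minimizers for each area-minimizing Lawson cone. For equal weights, Theorem \ref{thm:realization}(i) can thus also be deduced from \eqref{eq:strict} and \cite{NNS}. Our proof does not use these results.
\end{remark}

\begin{remark}[Strictness of the triangle inequalities]
If $c_{13}=c_{12}+c_{23}$, then $\pc(\X;B)=c_{12}P(\X(1);B)+c_{23}P(\X(3);B)$. A halfspace $\X(3)$ together with a ball $\X(1)$ at any distance from it is then locally minimizing. So Theorem \ref{thm:main}(i) does not extend to non-strict triangle inequalities.
\end{remark}

\begin{remark}[What remains open]
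Non-cylindrical minimizing cones have recently been constructed by Cui; see the account in \cite{Niu26}. We do not know whether such cones are realized for weights outside the range in Theorem \ref{thm:realization}(ii), in particular for equal weights.
\end{remark}

\subsection{Discussion}

The energy of a $(1,2)$-cluster is infinite. We renormalize it by subtracting the flux of a divergence-free field $\zeta$ with $|\zeta|\leq 1$, in the spirit of the paired calibrations of Lawlor-Morgan \cite{LM94}. The result $\E_\zeta$ is a non-negative local energy with the same local minimizers as $\pc$.

When $\zeta$ is a constant unit vector, $\E_\zeta$ dominates an anisotropic perimeter of $\X(1)$ whose Wulff shape is the lens $L$. The Wulff inequality then replaces symmetrization, and no relation between the weights is needed. Describing equilibrium drops by truncating or intersecting Wulff shapes is an old idea in materials science \cite{Win67,CH74}, and the analogous reduction is used for drops on a rigid wall, for example in \cite{PP24}. The asymptotic expansion of the exterior interface that we need is taken from \cite{BN}.

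For Theorem \ref{thm:insertion}, we bend a small lens so that its rim lies on $\pa K$. The second variation of the cost is computed exactly by means of an explicit Jacobi field on the sphere, and it is negative for all contact angles and in all dimensions.

The idea that \eqref{eq:strict} prevents the finite chamber from escaping as a lens is due to \cite{BNNS,NPT25}, and the Hardt-Simon foliation was brought into the problem, as a family of barriers, in \cite{NNS}. We use the foliation as a calibration instead. We minimize $\E_\zeta$ on all of $\rn$, with no boundary condition, letting $\zeta$ range over the translates of the normal field of the foliation and their limits. This problem is scale invariant, so the finite chamber cannot split, and finiteness of the energy identifies the blow-down.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $x=(\ovx,x_n)$, $B_r=B_r(0)$, and $C_r=\{|\ovx|<r\}$. For sets of finite perimeter we follow \cite{Mag12}: $\nu_F$ is the outer normal, sets are identified up to null sets, and representatives are chosen so that $\pa F$ is the closure of $\pa^*F$. Convergence of sets is in $L^1_\loc$. Cones have vertex $0$, and a set is {\it non-trivial} if its boundary is non-empty.

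\subsection{Preliminaries}

We use the Wulff inequality in the quantitative form of Figalli-Maggi-Pratelli.

\begin{theorem}[{\cite[Theorem 1.1]{FMP10}}]\label{thm:wulff}
Let $L$ be a bounded open convex set containing $0$, and let $h_L(\nu)=\sup_{x\in L}x\cdot\nu$. If $E$ has finite perimeter and $|E|=1$, then
\[
\int_{\pa^*E}h_L(\nu_E)\,d\hn\geq n|L|^{1/n}\Big(1+c(n)\min_{x\in\rn}\big|E\Delta(x+|L|^{-1/n}L)\big|^2\Big)\,,
\]
where $c(n)>0$.
\end{theorem}

The following facts are proved by Bronsard-Novack for all admissible weights.

\begin{theorem}[{\cite[Lemma 4.1, Corollaries 4.5, 4.6 and 4.8]{BN}}]\label{thm:BN}
Let $\X$ be a $\bf c$-locally minimizing $(1,2)$-cluster, with $\bf c$ admissible.
\begin{enumerate}[label=(\roman*)]
\item $\X(1)$ is bounded, so $\X(2)$ is a perimeter minimizer outside a ball.
\item $\Theta_\infty(\X)$ exists. Every sequence $R_i\to\infty$ has a subsequence along which $\X(2)/R_i$ converges to a perimeter minimizing cone $F$, and $c_{23}P(F;B_1)=\Theta_\infty(\X)$.
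\item If $n\leq 7$, then $\X$ has planar growth. If $\X$ has planar growth, then after a rigid motion there is $R_0$ such that $\pa\X(2)\setminus C_{R_0}$ is the graph of a solution $u$ of the minimal surface equation, with $|u(\ovx)|\leq C|\ovx|^{-\gamma}$ and $\gamma=\max\{1,n-3\}$.
\end{enumerate}
\end{theorem}

\noindent We add two remarks. By the monotonicity formula, $P(\X(2);B_{|z|/2}(z))\geq\omega_{n-1}(|z|/2)^{n-1}$ for all $z\in\pa\X(2)$ with $|z|$ large. Since $\pa\X(2)$ is unbounded, $\Theta_\infty(\X)>0$, and so the cones in (ii) are non-trivial. In (iii), the set $\pa\X(2)\cap C_{R_0}$ is bounded. Indeed, for large $z$ in this set the ball $B_{|z|/2}(z)$ misses the graph, while the graph alone accounts for the density $c_{23}\omega_{n-1}$.

\medskip

We freely use the standard theory of perimeter minimizers \cite{Mag12,Sim83}: monotonicity, compactness, smooth convergence near regular points of the limit, and the bound $n-8$ on the dimension of the singular set. For a singular minimizing cone $K$, let $\Theta_K(x)=\lim_{r\to0}P(K;B_r(x))/(\omega_{n-1}r^{n-1})$. This function is upper semicontinuous, and it attains its maximum exactly on the subspace $Z=\{z:K+z=K\}$. Therefore
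\begin{equation}\label{eq:gap}
1\leq\Theta':=\max\{\Theta_K(x):\mathrm{dist}(x,Z)=1\}<\Theta:=\Theta_K(0)\,.
\end{equation}
By Simon's strict maximum principle \cite{Sim87},
\begin{equation}\label{eq:smp}
\mbox{two non-trivial perimeter minimizing cones $F\subset G$ coincide.}
\end{equation}
Finally, we need the foliation of Hardt-Simon, extended to arbitrary cones by Wang. The extension is used only for Theorem \ref{thm:realization}(ii).

\begin{theorem}[\cite{HS85,Wan24}]\label{thm:HS}
Let $K_0\subset\R^d$ be a singular minimizing cone, and let $K_+$ and $K_-$ be the interiors of $K_0$ and of its complement. There are perimeter minimizers $F_\pm$, with closures contained in $K_\pm$, such that $\pa F_\pm$ is smooth and each ray from the origin in $K_\pm$ meets $\pa F_\pm$ exactly once, transversally.
\end{theorem}

\section{Properties of the calibrated energy}\label{sec:energy}

Let $\D$ be the set of $\zeta\in L^\infty(\rn;\rn)$ with $|\zeta|\leq 1$ and $\mathrm{div}\,\zeta=0$ in distributions. It is compact and metrizable in the weak-$*$ topology. For $\zeta\in\D$ and a set $F$ of locally finite perimeter, define $\mu_\zeta(F;\cdot)$ by
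\begin{equation}\label{eq:mu}
\int\varphi\,d\mu_\zeta(F;\cdot)=\int_{\pa^*F}\varphi\,d\hn-\int_F\zeta\cdot\nabla\varphi\,dx\,,\qquad\varphi\in C^1_c(\rn)\,.
\end{equation}
The last term is the pairing of Anzellotti \cite{Anz83}. By mollifying $\zeta$ one sees that $\mu_\zeta(F;\cdot)$ is a non-negative Radon measure, and that
\begin{equation}\label{eq:mu cont}
\mu_\zeta(F;\cdot)=(1-\zeta\cdot\nu_F)\,\hn\mres\pa^*F
\end{equation}
if $\zeta$ is continuous outside a closed $\hn$-null set. We write $\mu_\zeta(F)$ for the total mass, and say that $\zeta$ {\it calibrates} $F$ if $\mu_\zeta(F)=0$. The {\it calibrated energy} of a partition is
\[
\E_\zeta(\X;B)=c_1P(\X(1);B)+c_2\,\mu_\zeta(\X(2);B)+c_3\,\mu_{-\zeta}(\X(3);B)\,,\qquad\E_\zeta(\X)=\E_\zeta(\X;\rn)\,.
\]
It scales according to $\E_{\zeta(s\,\cdot)}(\X/s)=s^{1-n}\E_\zeta(\X)$.

\begin{lemma}[Basic properties]\label{lemma:basic}
Let $\zeta\in\D$.
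\begin{enumerate}[label=(\roman*)]
\item If $U$ is open and bounded and $F\Delta F'\cc U$, then $\mu_\zeta(F;U)-\mu_\zeta(F';U)=P(F;U)-P(F';U)$. Hence calibrated sets are perimeter minimizers. Also, if $\X(j)\Delta\X'(j)\cc U$ for each $j$, then
\[
\E_\zeta(\X;U)-\E_\zeta(\X';U)=\pc(\X;U)-\pc(\X';U)\,.
\]
In particular, $\E_\zeta(\X_{K,E})=\mathcal I(K,E)$ if $\zeta$ calibrates $K$.
\item $\mu_\zeta(F^c)=\mu_{-\zeta}(F)$, and $\mu_\zeta(F)=P(F)$ if $|F|<\infty$.
\item $\mu_\zeta(F\cup G)+\mu_\zeta(F\cap G)\leq\mu_\zeta(F)+\mu_\zeta(G)$.
\item $P(F;B_r(x))\leq\mu_\zeta(F)+C(n)r^{n-1}$ for every ball.
\item If $F_i\to F$, $\zeta_i\overset{*}{\rightharpoonup}\zeta$ in $\D$, and $U$ is open, then $\mu_\zeta(F;U)\leq\liminf_i\mu_{\zeta_i}(F_i;U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test \eqref{eq:mu} with $\varphi\in C^1_c(U)$ equal to $1$ near the closure of $F\Delta F'$. The first part of (ii) follows from $\mathrm{div}\,\zeta=0$. For the second, use cut-offs increasing to $1$ with $\|\nabla\varphi\|_\infty\to0$. Item (iii) holds because the perimeter measure satisfies this inequality and the last term of \eqref{eq:mu} satisfies it with equality. For (iv), use a cut-off between $B_r(x)$ and $B_{2r}(x)$. For (v), if $\varphi\geq0$ then the first term on the right of \eqref{eq:mu} is lower semicontinuous and the second is continuous.
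\end{proof}

\begin{lemma}[Lens inequality]\label{lemma:lens}
Let $\bf c$ be admissible. Every partition $\X$ with $|\X(1)|=1$ satisfies
\begin{equation}\label{eq:lens ineq}
\begin{aligned}
\E_{-e_n}(\X)&\geq\Ll\Big(1+c(n)\min_{x\in\rn}\big|\X(1)\Delta(x+\xl(1))\big|^2\Big)\\
&\qquad+c_{23}\int_{\X(2,3)}(1+\nu_{\X(2)}\cdot e_n)\,d\hn\,.
\end{aligned}
\end{equation}
Moreover, $\E_{-e_n}(\X)=\Ll$ if and only if $\X$ is a translate of $\xl$.
\end{lemma}

\begin{proof}
We may assume that the energy is finite, so that $P(\X(1))<\infty$. Let $\nu=\nu_{\X(1)}$. Adding the contributions of \eqref{eq:mu cont} on each interface gives
\begin{equation}\label{eq:flat energy}
\E_{-e_n}(\X)=\int_{\X(1,2)}(c_{12}-c_2\,\nu\cdot e_n)+\int_{\X(1,3)}(c_{13}+c_3\,\nu\cdot e_n)+c_{23}\int_{\X(2,3)}(1+\nu_{\X(2)}\cdot e_n)\,.
\end{equation}
The first two integrands are the support functions of the two balls in \eqref{eq:L}, so both are at least $h_L(\nu)$. Since $L\supset B_{c_1}$, Theorem \ref{thm:wulff} applies and yields \eqref{eq:lens ineq}.

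Let $S_2$ and $S_3$ be the open upper and lower caps of $\pa L$, and let $D=L\cap\{x_n=h\}$. At $x\in S_2$ we have
\begin{equation}\label{eq:caps}
h_L(\nu_L)=x\cdot\nu_L=c_{12}-c_2\,\nu_L\cdot e_n<c_{13}+c_3\,\nu_L\cdot e_n\,,
\end{equation}
because $x$ lies on the first sphere and inside the second ball. The symmetric statement holds on $S_3$. Hence the undilated lens cluster has energy $\int_{\pa L}x\cdot\nu_L=n|L|$, and $\E_{-e_n}(\xl)=\Ll$.

Conversely, suppose that $\E_{-e_n}(\X)=\Ll$. By \eqref{eq:lens ineq}, after a translation and dilation $\X(1)=L$, and $\nu_{\X(2)}=-e_n$ a.e.\ on $\X(2,3)$. The strict inequality in \eqref{eq:caps} and its counterpart on $S_3$ force $\X(1,2)=S_2$ and $\X(1,3)=S_3$ up to $\hn$-null sets. Let $F=\X(2)\cup(L\cap\{x_n>h\})$. When we add the distributional gradients of the characteristic functions of the two pieces, the contributions of $S_2$ cancel, leaving
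\[
\nabla\mathbf 1_F=e_n\,\hn\mres\big(\X(2,3)\cup D\big)\,.
\]
Thus $\mathbf 1_F$ is a non-decreasing function of $x_n$ alone, with a jump at $x_n=h$. So $F=\{x_n>h\}$, and $\X$ is the lens cluster.
\end{proof}

\begin{remark}[Minimality and stability of the lens]
By Lemma \ref{lemma:basic}(i), the inequality \eqref{eq:lens ineq} reproves the local minimality of $\xl$ \cite[Theorem 2.8]{BN} without the weighted double bubble theorem. It also bounds the squared asymmetry of the finite chamber by the energy deficit, in every dimension and independently of the support of the variation. In the plane and for equal weights, a stability inequality for all three chambers, with a constant depending on the support, is proved in \cite{BCT24}.
\end{remark}

\begin{lemma}[A field calibrates at most one cone]\label{lemma:one cone}
If $\zeta\in\D$ calibrates two non-trivial cones $F$ and $G$, then $F=G$.
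\end{lemma}

\begin{proof}
By Lemma \ref{lemma:basic}(iii), the cone $F\cap G$ is calibrated, and so it is minimizing. If it has positive measure, then \eqref{eq:smp} gives $F=F\cap G=G$. Otherwise $F\subset G^c$, and \eqref{eq:smp} gives $F=G^c$. This is impossible, since $\mu_\zeta(G)+\mu_\zeta(G^c)=2P(G)>0$.
\end{proof}

We call $\F\subset\D$ {\it invariant} if it is weak-$*$ closed and contains $\zeta(s\,\cdot+x)$ whenever $\zeta\in\F$, $s>0$ and $x\in\rn$.

\begin{lemma}[The fields associated to a cone]\label{lemma:family}
Let $K$ be a singular minimizing cone, with $\Theta'$ as in \eqref{eq:gap}. There is an invariant set $\F\subset\D$ which contains a field calibrating $K$, and such that every $\zeta\in\F$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\zeta$ calibrates a translate of $K$;
\item $\zeta$ calibrates a set $G$ with $0\in\pa G$ and $P(G;B_r)\leq\Theta'\omega_{n-1}r^{n-1}$ for all $r>0$. If $K$ is cylindrical, then in addition $\zeta$ is a constant unit vector.
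\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K_0\times Z$ and apply Theorem \ref{thm:HS} to $K_0$. Define the {\it leaves} $G_0=K$ and, for $\lambda>0$, $G_\lambda=(\lambda F_+)\times Z$ and $G_{-\lambda}=(\lambda F_-)^c\times Z$. They are perimeter minimizers, they depend continuously on the parameter, and their boundaries partition $\rn$. Set $\xi=\nu_{G_\lambda}$ on the regular part of $\pa G_\lambda$, for each $\lambda\in\R$.

The field $\xi$ is $0$-homogeneous and invariant under translations in $Z$. Off $\pa K$ it is smooth and divergence free, because the leaves are minimal. It is continuous at regular points of $\pa K$, near which $\pa G_\lambda\to\pa K$ smoothly as $\lambda\to0$. The singular set of $\pa K$ is closed and $\hn$-null, so it is removable for the divergence of a bounded field. Thus $\xi\in\D$, and by \eqref{eq:mu cont} it calibrates every leaf.

Let $\F$ be the weak-$*$ closure of the set of translates of $\xi$. It is invariant since $\xi(s\,\cdot+x)=\xi(\cdot+x/s)$. Each $\zeta\in\F$ is a limit of fields $\xi(\cdot+x_i)$ with $x_i\in Z^\perp$. If a subsequence of $\{x_i\}$ converges, then $\zeta$ is a translate of $\xi$ and (a) holds.

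Otherwise we may assume that $|x_i|\to\infty$ and $x_i/|x_i|\to y$. Let $G^i$ be the leaf with $x_i\in\pa G^i$. Along a subsequence, $G^i-x_i$ converges to a minimizer $G$ with $0\in\pa G$, and $G^i/|x_i|$ converges to the leaf $G'$ with $y\in\pa G'$. By Lemma \ref{lemma:basic}(v), $\zeta$ calibrates $G$. For every $r>0$ and a.e.\ $\rho>0$, the monotonicity formula gives
\[
\frac{P(G;B_r)}{r^{n-1}}\leq\liminf_{i\to\infty}\frac{P(G^i;B_r(x_i))}{r^{n-1}}\leq\lim_{i\to\infty}\frac{P(G^i;B_{\rho|x_i|}(x_i))}{(\rho|x_i|)^{n-1}}=\frac{P(G';B_\rho(y))}{\rho^{n-1}}\,.
\]
Either $G'$ is smooth, or $G'=K$ and $\mathrm{dist}(y,Z)=1$. In both cases the right side tends to at most $\Theta'\omega_{n-1}$ as $\rho\to0$. If $K$ is cylindrical, then $\xi$ is continuous at $y$, and so $\xi(x+x_i)=\xi((x+x_i)/|x_i|)\to\xi(y)$ for every $x$.
\end{proof}

\begin{lemma}[Existence of minimizers]\label{lemma:existence}
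Let $\bf c$ be admissible, let $\F\subset\D$ be invariant, and suppose that
\[
\Lambda_*:=\inf\big\{\E_\zeta(\X):\zeta\in\F,\ \X\mbox{ a partition with }|\X(1)|=1\big\}<\Ll\,.
\]
Then the infimum is attained by a pair $(\zeta,\X)$, and $\X$ is a $\bf c$-locally minimizing $(1,2)$-cluster.
\end{lemma}

\begin{proof}
The isoperimetric inequality gives $\Lambda_*>0$. By invariance and scaling,
\begin{equation}\label{eq:homog}
\E_\zeta(\X)\geq\Lambda_*|\X(1)|^{(n-1)/n}\qquad\mbox{whenever $\zeta\in\F$ and $|\X(1)|<\infty$}\,.
\end{equation}
Let $(\zeta_i,\X_i)$ be a minimizing sequence. We use a standard form of concentration-compactness \cite{Lio84}.

For each $i$, list open unit lattice cubes $Q_i^1,Q_i^2,\dots$, including all those that meet $\X_i(1)$ in positive measure, so that $a_i^\ell=|\X_i(1)\cap Q_i^\ell|$ is non-increasing in $\ell$. Then $a_i^\ell\leq1/\ell$. By the relative isoperimetric inequality in a cube, for $N\geq1$,
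\[
\sum_{\ell>N}a_i^\ell\leq N^{-1/n}\sum_{\ell>N}(a_i^\ell)^{(n-1)/n}\leq CN^{-1/n}P(\X_i(1))\leq C'N^{-1/n}\,.
\]
After passing to a subsequence, $a_i^\ell\to a^\ell$ for each $\ell$, and $\sum_\ell a^\ell=1$. Let $z_i^\ell$ be the center of $Q_i^\ell$. We may also assume that each difference $z_i^\ell-z_i^{\ell'}$ is either eventually constant or divergent. This divides the indices into classes, and we let $I$ contain one index from each class.

By Lemma \ref{lemma:basic}(iv), we may further assume that for each $\ell\in I$, $\X_i-z_i^\ell$ converges to a partition $\X^\ell$ and $\zeta_i(\cdot+z_i^\ell)\overset{*}{\rightharpoonup}\zeta^\ell\in\F$. The volumes $v_\ell=|\X^\ell(1)|$ satisfy $v_\ell\leq1$ and $\sum_{\ell\in I}v_\ell\geq\sum_\ell a^\ell=1$. Balls of fixed radius around finitely many of the points $z_i^\ell$, $\ell\in I$, are eventually disjoint. So Lemma \ref{lemma:basic}(v) and \eqref{eq:homog} give
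\[
\Lambda_*\geq\sum_{\ell\in I}\E_{\zeta^\ell}(\X^\ell)\geq\Lambda_*\sum_{\ell\in I}v_\ell^{(n-1)/n}\,.
\]
Since $v^{(n-1)/n}>v$ for $0<v<1$, some $v_\ell$ equals $1$. The corresponding pair $(\zeta,\X)$ attains the infimum.

If $\X(2)$ or $\X(3)$ had finite volume, then by Lemma \ref{lemma:basic}(ii) the energy $\E_\zeta(\X)$ would not depend on $\zeta\in\D$. Lemma \ref{lemma:lens} would then give $\Lambda_*=\E_{-e_n}(\X)\geq\Ll$, contrary to our assumption. Hence $\X$ is a $(1,2)$-cluster. It is $\bf c$-locally minimizing by Lemma \ref{lemma:basic}(i).
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:insertion} and \ref{thm:realization}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:insertion}]
We deform $L$, preserving its volume, so that its equatorial disk lies in a rescaling of $\pa K$. We then show that the cost has negative second derivative along the deformation.

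\step{one} We fix notation. Both sides of the inequality are homogeneous of degree one in $\bf c$. So we may multiply the weights by a constant, and translate $L$, to arrange that $D=L\cap\{x_n=0\}$ is the unit disk and that the caps $S_2,S_3$ meet along its boundary $\Gamma$. Let $\alpha_j\in(0,\pi)$ be the angular radius of $S_j$, and put $k_j=\cot\alpha_j$, $\sigma_2=1$ and $\sigma_3=-1$. The sphere containing $S_j$ has center $-\sigma_jk_je_n$ and radius $c_{1j}$, so
\[
c_{1j}\sin\alpha_j=1\,,\qquad k_2+k_3=c_{23}\,.
\]
On $S_j$ the outer normal is $\nu_j=(\ovx,x_n+\sigma_jk_j)/c_{1j}$. The polar angle $\theta\in[0,\alpha_j]$ is defined by $|\ovx|=c_{1j}\sin\theta$ and $\sigma_jx_n+k_j=c_{1j}\cos\theta$. At $(\omega,0)\in\Gamma$, the normal and outer conormal of $S_j$ are
\begin{equation}\label{eq:frames}
\nu_j=(\omega\sin\alpha_j,\ \sigma_j\cos\alpha_j)\,,\qquad\eta_j=(\omega\cos\alpha_j,\ -\sigma_j\sin\alpha_j)\,.
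\end{equation}
Those of $D$ are $\nu_0=e_n$ and $\eta_0=(\omega,0)$. Therefore
\begin{equation}\label{eq:balance}
c_{12}\eta_2+c_{13}\eta_3-c_{23}\eta_0=0\,.
\end{equation}

After a rigid motion, $p=0$ and near $0$ the set $K$ is the region above the graph of a solution $u$ of the minimal surface equation, with $u(0)=0$ and $\nabla u(0)=0$. The matrix $A=\nabla^2u(0)$ is non-zero and trace free. Let $q(\ovx)=\frac12A\ovx\cdot\ovx$ and $u_\e(\ovx)=u(\e\ovx)/\e$. Then $u_\e$ extends smoothly to $\e=0$, with $u_0=0$ and $\pa_\e u_\e|_{\e=0}=q$, and its graph is minimal.

\step{two} We find a Jacobi field on the unit sphere. For $\theta\in(0,\pi)$ let
\[
V(\theta)=\int_0^\theta\sin^ns\,ds\,,\qquad g(\theta)=\frac{V(\theta)}{\sin^{n-1}\theta}\,,\qquad\delta(\theta)=\frac{\sin^{n+1}\theta}{V(\theta)}-n\cos\theta\,.
\]
Then $g'=\sin\theta-(n-1)g\cot\theta$. This gives
\begin{equation}\label{eq:logder}
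\sin\theta\,\frac{g'}{g}=\cos\theta+\delta(\theta)\,,
\end{equation}
and, after one more differentiation,
\[
g''+(n-2)\cot\theta\,g'-\frac{2(n-1)}{\sin^2\theta}\,g+(n-1)g=0\,.
\]
The restriction of $q$ to $\mathbb S^{n-2}$ is a spherical harmonic with eigenvalue $2(n-1)$. Hence $f=g(\theta)q(\omega)$ solves $\Delta f+(n-1)f=0$ at the points $(\omega\sin\theta,\cos\theta)$ of $\mathbb S^{n-1}$. It is smooth at $\theta=0$, because $g(\theta)=\phi(\cos\theta)\sin^2\theta$, where
\[
\phi(z)=(1+z)^{-(n+1)/2}\int_0^1\big[\tau\,(2-(1-z)\tau)\big]^{(n-1)/2}\,d\tau
\]
is smooth and positive on $(-1,1]$.

We claim that
\begin{equation}\label{eq:key}
\delta(\theta)\cos\theta<1\qquad\mbox{for all }\theta\in(0,\pi)\,.
\end{equation}
This is equivalent to $N(\theta)<V(\theta)$, where $N(\theta)=\cos\theta\sin^{n+1}\theta/(1+n\cos^2\theta)$. Both functions vanish at $0$, and
\[
N'(\theta)=\sin^n\theta\,\Big(1-\frac{2\sin^2\theta}{(1+n\cos^2\theta)^2}\Big)<V'(\theta)\,,
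\]
which proves the claim.

\step{three} We define the deformation. Fix $t\in\R$, to be chosen in step five. Define a function $a$ on the range of $x_n$ over $\overline L$ by
\begin{equation}\label{eq:a}
2a(x_n)+x_n+\sigma_jk_j=(t+\sigma_jk_j)\,\frac{\phi(\cos\theta)}{\phi(\cos\alpha_j)}\qquad\mbox{on }\overline{S_j}\,,\quad j=2,3\,.
\end{equation}
Both formulas give $a(0)=t/2$, so $a$ is Lipschitz, and it is smooth on each side of $0$. For small $\e$ and $x\in\overline L$, set
\[
\Phi_\e(x)=\big(\overline y,\ x_n+u_\e(\overline y)\big)\,,\qquad\overline y=e^{\e a(x_n)A}\,\ovx\,.
\]
This is the composition of two bi-Lipschitz maps with Jacobian $1$, since $\mathrm{tr}\,A=0$. It sends $D$ into the graph of $u_\e$, $S_2$ above the graph, and $S_3$ below it. So for small $\e>0$ the set $E_\e=\e\,\Phi_\e(L)$ satisfies
\begin{equation}\label{eq:cost}
|E_\e|=\e^n|L|\,,\qquad\mathcal I(K,E_\e)=\e^{n-1}J(\e)\,,
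\end{equation}
where
\[
J(\e)=c_{12}\hn(\Phi_\e(S_2))+c_{13}\hn(\Phi_\e(S_3))-c_{23}\hn(\Phi_\e(D))\,.
\]
The function $J$ is smooth near $0$. By \eqref{eq:flat energy} and \eqref{eq:caps}, $J(0)=n|L|$.

The initial velocity of $\Phi_\e$ is $W=(a(x_n)A\ovx,\,q(\ovx))$. By \eqref{eq:a}, its normal component on $S_j$ is
\[
f_j=W\cdot\nu_j=\frac{q(\ovx)\,(2a(x_n)+x_n+\sigma_jk_j)}{c_{1j}}=\frac{t+\sigma_jk_j}{c_{1j}}\,\frac{g(\theta)}{g(\alpha_j)}\,q\Big(\frac{\ovx}{|\ovx|}\Big)\,.
\]
By step two, $f_j$ is a Jacobi field on $S_j$.

\step{four} We compute $J''(0)$; compare the second variation of a double bubble in \cite{HMRR02}. Let $W_\e$ be the velocity at time $\e$. Let $H_j^\e$, $\nu_j^\e$ and $\eta_j^\e$ be the mean curvatures, normals and conormals of the deformed surfaces. Since $\Phi_\e(D)$ is minimal and $|\Phi_\e(L)|$ is constant, the first variation formula gives
\[
J'(\e)=\sum_{j=2}^3\int_{\Phi_\e(S_j)}\big(c_{1j}H_j^\e-(n-1)\big)\,W_\e\cdot\nu_j^\e+\int_{\Phi_\e(\Gamma)}W_\e\cdot\big(c_{12}\eta_2^\e+c_{13}\eta_3^\e-c_{23}\eta_0^\e\big)\,.
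\]
Each bracket vanishes at $\e=0$, by $H_j^0=(n-1)/c_{1j}$ and \eqref{eq:balance}. So $J'(0)=0$, and only the derivatives of the brackets contribute to $J''(0)$. A dot will denote the derivative along the deformation at $\e=0$. Since $S_j$ has constant mean curvature and $f_j$ is a Jacobi field,
\[
\dot H_j=-\Delta f_j-(n-1)c_{1j}^{-2}f_j=0\,.
\]

It remains to differentiate the conormals, for $j=0,2,3$. We have $\dot\eta_j\cdot\eta_j=0$. If $\tau$ is tangent to $\Gamma$, then $\dot\eta_j\cdot\tau=-\eta_j\cdot\pa_\tau W$, and these components cancel in the weighted sum by \eqref{eq:balance}. Finally, $\dot\eta_j\cdot\nu_j=-\eta_j\cdot\dot\nu_j=\nu_j\cdot\pa_{\eta_j}W$, where $W$ is differentiated along the $j$-th surface. On $D$ this equals $\pa_{\eta_0}q=2q$. On $S_j$, where $\pa_{\eta_j}\nu_j=\eta_j\sin\alpha_j$, it equals $\pa_{\eta_j}f_j-\sin\alpha_j\,W\cdot\eta_j$. Therefore
\begin{equation}\label{eq:J2}
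J''(0)=\int_\Gamma\Big[\sum_{j=2}^3c_{1j}f_j\big(\pa_{\eta_j}f_j-\sin\alpha_j\,W\cdot\eta_j\big)-2c_{23}\,q^2\Big]\,d\mathcal H^{n-2}\,.
\end{equation}

On $\Gamma$ we have $W\cdot\eta_0=tq$ and $W\cdot e_n=q$. So \eqref{eq:frames} and \eqref{eq:logder} give, with $\delta_j=\delta(\alpha_j)$,
\[
f_j=(t\sin\alpha_j+\sigma_j\cos\alpha_j)\,q\,,\quad W\cdot\eta_j=(t\cos\alpha_j-\sigma_j\sin\alpha_j)\,q\,,\quad\pa_{\eta_j}f_j=(\cos\alpha_j+\delta_j)f_j\,.
\]
Hence $\pa_{\eta_j}f_j-\sin\alpha_j\,W\cdot\eta_j=\delta_jf_j+\sigma_jq$. Also $c_{1j}f_j=(t+\sigma_jk_j)q$ and $\sum_j\sigma_j(t+\sigma_jk_j)=c_{23}$. Substituting in \eqref{eq:J2}, we obtain
\begin{equation}\label{eq:J2 final}
J''(0)=\Big[\delta_2\sin\alpha_2\,(t+k_2)^2+\delta_3\sin\alpha_3\,(t-k_3)^2-c_{23}\Big]\int_\Gamma q^2\,d\mathcal H^{n-2}\,.
\end{equation}

\step{five} We choose $t$ so that the bracket in \eqref{eq:J2 final} is negative. Recall that $k_2+k_3=c_{23}>0$. If $k_2,k_3\geq0$, take $t=0$. The bracket is then $\sum_j(\delta_j\cos\alpha_j-1)k_j$, which is negative by \eqref{eq:key}. If $k_3<0$, take $t=k_3$. Then $k_2>c_{23}$, and by \eqref{eq:key} the bracket equals
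\[
\delta_2\cos\alpha_2\,\frac{c_{23}^2}{k_2}-c_{23}<0\,.
\]
If $k_2<0$, take $t=-k_2$ and argue in the same way. Since $q\not\equiv0$ on $\Gamma$, we have $J''(0)<0$. Thus $J(\e)\leq n|L|(1-\kappa'\e^2)$ for some $\kappa'>0$ and all small $\e$. In view of \eqref{eq:cost} and $\Ll=n|L|^{1/n}$, this is the first assertion.

Now let $K$ be a singular minimizing cone. If the second fundamental form vanished on the whole regular set, then each component of that set would be a hyperplane through $0$ with the singular points removed, since the singular set is too small to disconnect a hyperplane. Two distinct hyperplanes would meet in a singular set of dimension $n-2$, so $\pa K$ would be a single hyperplane, a contradiction. The first assertion therefore applies at some point, and \eqref{eq:strict} follows by dilating $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $\F$ be given by Lemma \ref{lemma:family}. It contains a field calibrating $K$, so \eqref{eq:strict} and Lemma \ref{lemma:basic}(i) give $\Lambda_*<\Ll$. Let $(\zeta,\X)$ be a minimizing pair from Lemma \ref{lemma:existence}. Then $\X$ is a $\bf c$-locally minimizing $(1,2)$-cluster.

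\step{one} We identify the blow-downs of $\X$. Let $G$ be the calibrated set from alternative (a) or (b) of Lemma \ref{lemma:family}. Given $R_i\to\infty$, pass to a subsequence such that $\X(2)/R_i\to F$, $G/R_i\to G_\infty$, and $\zeta(R_i\,\cdot)\overset{*}{\rightharpoonup}\zeta_\infty$. Both $F$ and $G_\infty$ are non-trivial cones. By Lemma \ref{lemma:basic}(v),
\[
\mu_{\zeta_\infty}(F)\leq\liminf_{i\to\infty}R_i^{1-n}\mu_\zeta(\X(2))=0\,,
\]
and likewise $\mu_{\zeta_\infty}(G_\infty)=0$. Lemma \ref{lemma:one cone} gives $F=G_\infty$. In case (a) this means $F=K$ for every sequence, so $\X$ blows down to $K$. In case (b), Theorem \ref{thm:BN}(ii) gives
\begin{equation}\label{eq:low density}
\Theta_\infty(\X)\leq c_{23}\,\Theta'\omega_{n-1}\,.
\end{equation}

It remains to exclude (b). If $K$ is cylindrical, then in case (b) $\zeta$ is a constant unit vector. Lemma \ref{lemma:lens}, after a rotation, gives $\Lambda_*=\E_\zeta(\X)\geq\Ll$, a contradiction. This proves (i).

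\step{two} For (ii), normalize the weights so that $c_{12}=c_{13}=1$ and $c_{23}=2\e$. Thus $c_1=1-\e$ and $c_2=c_3=\e$. Dilate the pair $(\zeta,\X)$ so that $|\X(1)|=\omega_n$, and put $\E=\E_\zeta(\X)=\Lambda_*\omega_n^{(n-1)/n}$. Inserting the unit ball at the vertex of $K$ shows that
\begin{equation}\label{eq:upper}
\E\leq\mathcal I(K,B_1)=n\omega_n-2\e\,\Theta\,\omega_{n-1}\,.
\end{equation}
We claim that if $\e\leq\e(n)$, then after a translation of the pair,
\begin{equation}\label{eq:radius}
\X(1)\cc B_R\qquad\mbox{for some }R\leq1+C(n)\,\e^{1/(2n)}\,.
\end{equation}

Let $m(r)=|\X(1)\setminus B_r|$. By \eqref{eq:upper}, $(1-\e)P(\X(1))\leq n\omega_n$. So Theorem \ref{thm:wulff}, applied to a ball, allows us to translate so that $m(1)\leq C(n)\sqrt\e$. For $r>1$, let $T=\X(1)\setminus B_r$ and $\X'=(\X(1)\cap B_r,\,\X(2)\cup T,\,\X(3))$. For a.e.\ $r$ we have $P(\X'(1))=P(\X(1))-P(T)+2|m'(r)|$. By Lemma \ref{lemma:basic}(ii)--(iii), $\mu_\zeta(\X'(2))\leq\mu_\zeta(\X(2))+P(T)$. Together with \eqref{eq:homog} and $\E\leq n\omega_n$, these give
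\[
\E-n\,m(r)\leq\E\Big(1-\frac{m(r)}{\omega_n}\Big)^{(n-1)/n}\leq\E_\zeta(\X')\leq\E-(1-2\e)P(T)+2|m'(r)|\,.
\]
Now $P(T)\geq n\omega_n^{1/n}m(r)^{(n-1)/n}$, and $m(r)\leq m(1)$ is small. So $m^{(n-1)/n}\leq-C(n)\,m'$ a.e.\ on $(1,\infty)$. Integrating, $m(r)=0$ for $r\geq1+C(n)m(1)^{1/n}$, which proves \eqref{eq:radius}.

\step{three} We show that, with $R$ as in \eqref{eq:radius},
\begin{equation}\label{eq:lower}
\E\geq\pc(\X;B_R)-R^{n-1}\,\Theta_\infty(\X)\,.
\end{equation}
We may take $\pc(\X;\pa B_R)=0$. Let $\psi\in C_c^\infty([0,\infty))$ be non-increasing and equal to $1$ on $[0,R]$. Let $Y(x)=\psi(|x|)x$ and $\X_s=(\mathrm{id}+sY)(\X)$. Then $\X_s(1)=(1+s)\X(1)$, so \eqref{eq:homog} gives $\E_\zeta(\X_s)\geq(1+s)^{n-1}\E$ for small $|s|$, with equality at $s=0$. We differentiate at $s=0$, using Lemma \ref{lemma:basic}(i) and the first variation of perimeter. Writing $\mathrm{div}^T$ for the tangential divergence on the interfaces and using $\psi'\leq0$, we find
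\[
(n-1)\,\E=\int\mathrm{div}^TY\,d\pc(\X;\cdot)\geq\int\big[(n-1)\psi(|x|)+|x|\psi'(|x|)\big]\,d\pc(\X;\cdot)\,.
\]
By approximation, for a.e.\ $\rho>R$ we may take $\psi(r)=(r^{1-n}-\rho^{1-n})/(R^{1-n}-\rho^{1-n})$ on $[R,\rho]$ and $\psi=0$ beyond $\rho$. The integrand is then constant on the annulus, and we obtain
\[
\E\geq\pc(\X;B_R)-\frac{R^{n-1}}{\rho^{n-1}-R^{n-1}}\,\pc(\X;B_\rho)\,.
\]
Letting $\rho\to\infty$ proves \eqref{eq:lower}.

\step{four} Suppose that (b) holds. Since $\pc(\X;B_R)\geq P(\X(1))\geq n\omega_n$, \eqref{eq:lower} and \eqref{eq:low density} give
\[
\E\geq n\omega_n-2\e\,\Theta'\omega_{n-1}R^{n-1}\,.
\]
Comparing with \eqref{eq:upper} and using \eqref{eq:radius}, we get $\Theta\leq\Theta'(1+C(n)\e^{1/(2n)})^{n-1}$. This contradicts \eqref{eq:gap} once $\e$ is small in terms of $n$ and $\Theta/\Theta'$. Hence (a) holds, and (ii) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
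For (ii), let $K_0\subset\R^8$ be a region bounded by the Simons cone, which is perimeter minimizing \cite{BDG69}. Apply Theorem \ref{thm:realization}(i) to $K=K_0\times\R^{n-8}$. The resulting minimizer has $\Theta_\infty(\X)=c_{23}P(K;B_1)>c_{23}\omega_{n-1}$.

For (i), let $u$ and $\gamma$ be as in Theorem \ref{thm:BN}(iii). By the remarks after that theorem, and after a further rotation if necessary, $\X(2)$ and $\X(3)$ agree outside a bounded set with the regions above and below the graph of $u$ (extended boundedly over $\{|\ovx|\leq R_0\}$). Interior estimates for the minimal surface equation \cite[Chapter 16]{GT} give $|\nabla u(\ovx)|\leq C|\ovx|^{-\gamma-1}$ for large $|\ovx|$.

Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For large $r$, let $w_r(\ovx)=\chi(|\ovx|/r)\,u(\ovx)$ and
\[
\X_r=\big(\xl(1),\ \{x_n>w_r(\ovx)\}\setminus\xl(1),\ \{x_n<w_r(\ovx)\}\setminus\xl(1)\big)\,.
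\]
This cluster agrees with $\xl$ in $C_r$, and $\X(j)\Delta\X_r(j)\cc C_{3r}$ for each $j$. By the minimality of $\X$, Lemma \ref{lemma:basic}(i), and \eqref{eq:flat energy},
\begin{align*}
\E_{-e_n}(\X;C_{3r})\leq\E_{-e_n}(\X_r;C_{3r})&=\Ll+c_{23}\int_{\{r<|\ovx|<3r\}}\Big(\sqrt{1+|\nabla w_r|^2}-1\Big)\,d\ovx\\
&\leq\Ll+C\,r^{n-3-2\gamma}\,.
\end{align*}
The exponent is negative in every dimension. Letting $r\to\infty$ gives $\E_{-e_n}(\X)\leq\Ll$, and by Lemma \ref{lemma:lens}, $\X$ is a translate of $\xl$.
\end{proof}

\end{document}
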